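\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,times}
\usepackage{hyperref}

\newtheorem{cor}{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{prop}{Proposition}

\def\dd#1{{\,\mathrm{d}}#1}
\def\ve{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\OM}{\textsc{OneMax}}
\newcommand{\BV}{\textsc{BinVal}}

\title{The $(1+1)$-evolutionary algorithm on linear functions:\\
limit law and sharp worst case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hwang, Panholzer, Rolin, Tsai and Chen determined the mean, the variance and
the Gumbel limit law of the optimization time of the $(1+1)$-evolutionary
algorithm on \OM. We extend the limit law, the leading term of the variance
and the first two terms of the mean to all linear functions and all mutation
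rates $\frac cn$, uniformly in the weights. At the standard rate $\frac1n$ the
mean is $en\log n+c(f)n+o(n)$, and we find the exact range of $c(f)$: it is the
interval from $-1.89254\dots$, attained by \OM, to
$e(\gamma+\log\tanh\frac12)=-0.52930\dots$, attained by \BV. The best previous
upper bound was $2e$. It follows that, at this rate, the optimization time on
\BV\ is stochastically largest among linear functions up to an error tending
to zero. This answers a question of Witt asymptotically.
\end{abstract}

\section{Introduction}

Evolutionary algorithms (EAs) search for the maximum of a fitness function by
repeating random variation and selection. They are easy to describe, but the
Markov chains they generate are hard to analyze. Precise results are therefore
confined to a few model problems, and most of them concern the following
algorithm, whose study goes back to B\"ack \cite{B92} and M\"uhlenbein
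\cite{M92}.

\begin{quote}
\textbf{Algorithm $(1+1)$-EA}
\begin{enumerate}
\item Draw $\mathbf{x}$ from the uniform distribution on $\{0,1\}^n$.
\item As long as $\mathbf{x}$ does not maximize $f$:
\begin{itemize}
\item copy $\mathbf{x}$ to $\mathbf{y}$, each bit being inverted with
probability $p$ independently of the others;
\item if $f(\mathbf{y})\ge f(\mathbf{x})$, continue from $\mathbf{y}$.
\end{itemize}
\end{enumerate}
\end{quote}

The number $X_n(f)$ of passes through the loop is the \emph{optimization
time}. We consider \emph{linear} functions
$f(\mathbf{x})=\sum_{1\le j\le n}w_jx_j$ with nonzero real weights. The two
classical examples are \OM\ ($w_j=1$) and \BV\ ($w_j=2^{j-1}$).

For \OM, the linear term of the mean and a Gumbel limit law were found by
Garnier et al.\ \cite{GKS99}. Hwang et al.\ \cite{HPRTC} gave complete proofs
for $p=\frac1n$, computed the variance, and obtained the expansion
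\begin{equation}\label{onemax}
    \E(X_n(\OM))=en\log n+c_1n+\tfrac12e\log n+c_2+O(n^{-1}\log n),
\end{equation}
where $c_1=-1.89254\dots$ and $c_2=0.59789\dots$; see also Hwang and Witt
\cite{HW19}. These analyses use the fact that the number of ones is a monotone
Markov chain.

For other weights this number is in general neither Markovian nor monotone, and
much less is known. The table lists the successive bounds for $p=\frac1n$.
\begin{center}
\begin{tabular}{|l|c|}\hline
 & Upper bound on $\E(X_n(f))$ for all linear $f$\\ \hline\hline
Droste et al.\ \cite{DJW02} (2002) & $O(n\log n)$\\ \hline
J\"agersk\"upper \cite{J11} (2011) & $(2.02+o(1))en\log n$\\ \hline
Doerr et al.\ \cite{DJW12} (2012) & $(1.39+o(1))en\log n$\\ \hline
Witt \cite{W13} (2013) & $en\log n+2en+O(1)$\\ \hline
This paper (attained) & $en\log n-(0.52930\dots)n+o(n)$\\ \hline
\end{tabular}
\end{center}
Witt also determined the leading term for $p=\frac cn$. Later work added tail
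bounds \cite{LW21}, other mutation operators \cite{DJL24} and intermediate
targets on \BV\ \cite{KS26}. As far as we know, neither the linear term nor a
limit law has been obtained for general weights, or even for \BV.

The easiest case is known: for $p\le\frac12$ and every linear $f$,
\begin{equation}\label{easiest}
    \Prb(X_n(\OM)>t)\le\Prb(X_n(f)>t)\qquad(t\ge0);
\end{equation}
see \cite[Theorem 6.2]{W13}. At the end of that paper (in the preprint
version), Witt asks whether the optimization time on \BV\ is, in the same
sense, the largest.

We show that the weights affect the distribution of $X_n(f)$ asymptotically
only through one number $\kappa(f)$. For $p=\frac cn$, with any fixed $c>0$,
\[
    \E(X_n(f))=\frac{e^c}{c}\,n\bigl(\log n+\log\kappa(f)+\gamma\bigr)+o(n),
    \qquad
    \V(X_n(f))\sim\frac{\pi^2e^{2c}}{6c^2}\,n^2,
\]
where $\gamma$ is Euler's constant, and the fluctuations follow the Gumbel law
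(Theorem~\ref{thm:LL}). We then prove that
$\kappa(\BV)\to\frac1c\tanh\frac c2$ (Theorem~\ref{thm:BV}), and that for
$c\le1$ no linear function has an asymptotically larger value
(Theorem~\ref{thm:max}). At the standard rate $p=\frac1n$ this gives
\[
    -1.89254\ldots-o(1)\le\frac{\E(X_n(f))-en\log n}{n}\le-0.52930\ldots+o(1),
\]
and every value in this interval occurs as a limit
(Corollary~\ref{cor:range}).

Our answer to Witt's question (Corollary~\ref{cor:dom}) is asymptotic and
covers $c\le1$. We do not prove exact domination for finite $n$, and the
extremality of \BV\ for $c>1$ remains open. For \OM\ itself, \eqref{onemax} is
of course more precise than our uniform estimate.

The proof of the limit law shows that, after a short and almost deterministic
initial stage, the remaining zeros sit among the lightest bits and disappear
like the particles of a pure death process. The constant for \BV\ comes from an
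exact quadratic drift identity, and the comparison with \BV\ from the FKG
inequality for the dominance order on sets. The two potential functions we use
are Witt's \cite{W13}; one of them refines a construction of Doerr and Goldberg
\cite{DG13}. The idea of combining drift with an invariant of the distribution
of the current string is due to J\"agersk\"upper \cite{J11}.

Section~\ref{sec:chain} describes the Markov chain and the correlation
inequality. Section~\ref{sec:mom} collects estimates for the number and the
positions of the zeros, from which Section~\ref{sec:LL} derives the limit law,
the mean and the variance. Section~\ref{sec:BV} treats \BV, and
Section~\ref{sec:max} proves that it is the worst case.

Throughout, $c>0$ is fixed, $n$ is sufficiently large, and
\[
    p:=\frac cn,\qquad q:=1-p,\qquad \lambda:=pq^{n-1},\qquad L:=\log n.
\]
Thus $\lambda=ce^{-c}n^{-1}(1+O(n^{-1}))$ is the probability that exactly one
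prescribed bit flips. All implied constants, and the meaning of ``sufficiently
large'', depend on $c$ only and never on $f$.

\section{The Markov chain and a correlation inequality}\label{sec:chain}

By symmetry we assume $0<w_1\le\dots\le w_n$. Let $Z_t\subseteq[n]:=\{1,\dots,n\}$
be the set of zeros after $t$ steps, and let $K_t:=|Z_t|$. The empty set is
absorbing, so that $X_n(f)\le t$ if and only if $K_t=0$. For a sequence $(a_j)$
and a set $S$, we write $a(S):=\sum_{j\in S}a_j$. A \emph{$p$-random subset} of
$A$ contains each element of $A$ independently with probability $p$.

In one step from the state $Z$, the set $M$ of flipped bits (the \emph{mask})
is a $p$-random subset of $[n]$. We split it into
\[
    I:=M\cap Z\qquad\text{and}\qquad N:=M\setminus Z.
\]
The step is accepted when $w(N)\le w(I)$, and the new state is then
$(Z\setminus I)\cup N$.

\paragraph{Equal weights.}
Group the positions into classes of equal weight. Call a nonempty mask a
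\emph{swap} if $I$ and $N$ have equally many elements in every class. The vector
of the numbers of zeros in the classes is a Markov chain, and a swap leaves it
unchanged. The law of $(K_t)$, and hence of $X_n(f)$, therefore does not depend
on which swaps are accepted.

From now on, \emph{a swap is accepted only if $\max I>\max N$}; all other masks
are treated as before. With this convention,
\begin{equation}\label{single}
    \text{a mask with $I=\{i\}$ is accepted}\iff
    N\subseteq[i-1]\text{ and }w(N)\le w_i.
\end{equation}

\paragraph{The potential.}
Define
\[
    g_j:=q^{-(j-1)}=e^{pj}+O(n^{-1})\qquad(1\le j\le n).
\]
Summing geometric series, we get
\begin{equation}\label{geom}
    p\,g([i-1])=q(g_i-1).
\end{equation}
If $N$ is a $p$-random subset of $A\ne\emptyset$, then similarly
\begin{equation}\label{nonempty}
    \E(g(N)\mid N\ne\emptyset)=\frac{p\,g(A)}{1-q^{|A|}}\le g_{\max A}.
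\end{equation}

\paragraph{The dominance order.}
Put $s_j(N):=|N\cap[j,n]|$, and write $N\preceq N'$ if $s_j(N)\le s_j(N')$ for
all $j$. With $w_0:=0$, we have $w(N)=\sum_j(w_j-w_{j-1})s_j(N)$. Hence $w(N)$
is increasing in this order, and likewise $g(N)$.

\begin{lmm}\label{lmm:FKG}
Let $N$ be a $p$-random subset of $A\subseteq[n]$. Let $\mathcal{F}$ be a
family of subsets of $A$ defined by upper and lower bounds on some of the
numbers $s_j(N)$. If $\mathcal{D}$ is a down-set for $\preceq$ that meets
$\mathcal{F}$, then
\[
    \E(g(N)\mid N\in\mathcal{F}\cap\mathcal{D})\le\E(g(N)\mid N\in\mathcal{F}).
\]
For an up-set, the inequality is reversed.
\end{lmm}
\begin{proof}
The sequences $(s_j(N))_j$ with $N\subseteq A$ are closed under coordinatewise
maximum and minimum, and so are those with $N\in\mathcal{F}$. Thus
$\mathcal{F}$ is a distributive lattice. The probability of $N$ is proportional
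to $(p/q)^{s_1(N)}$, which is log-modular on this lattice. The FKG inequality
\cite{FKG} states that increasing functions on a finite distributive lattice
are nonnegatively correlated under a log-supermodular measure. We apply it to
$g(N)$ and the indicator of the up-set, or of the complement of the down-set.
\end{proof}

\section{The number and the positions of the zeros}\label{sec:mom}

We begin with a bound that has a suboptimal rate of decay. Its first part is
Witt's \cite{W13} (see also the correction in \cite{DJL24}); we include the
short proof.

\begin{lmm}\label{lmm:upper}
For $t\ge0$, we have $\E(K_t)=O(ne^{-3\lambda t/4})$. For $t\le2L/\lambda$, we
have $\E(K_t^2)=O(n^2e^{-5\lambda t/4})$.
\end{lmm}
\begin{proof}
Let $\zeta:=1+4p^2/\lambda$, $h_1:=1$ and
$h_j:=\min\{\zeta^{j-1},h_{j-1}w_j/w_{j-1}\}$. Then $1\le h_j=O(1)$, the
sequence $h_j$ is nondecreasing, and $h_j/w_j$ is nonincreasing. Given $i$, let
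$k\le i$ be the largest index with $h_k=\zeta^{k-1}$. Then $h_j/w_j$ is
constant for $k\le j\le i$. An accepted mask with $\max I=i$ thus satisfies
\[
    h(I)\ge\frac{h_i}{w_i}\,w(I)\ge\frac{h_i}{w_i}\,w(N)\ge h(N\cap[k,n]).
\]
So it increases $h(Z)$ by at most $h(M\cap[k-1])$, while the mask $\{i\}$
decreases $h(Z)$ by $h_i$. The masks with $\max I=i$ therefore contribute at
least
\[
    \lambda h_i-p^2\sum_{j<k}\zeta^{j-1}\ge\lambda h_i-\tfrac14\lambda h_k
    \ge\tfrac34\lambda h_i
\]
to the expected decrease of $h(Z)$. Summing over $i\in Z$ gives
$\E(h(Z_t))=O(ne^{-3\lambda t/4})$.

The value $h(Z)$ changes only if $M$ meets $Z$, and then by $O(|M|)$. Hence
\[
    \E(h(Z_{t+1})^2\mid Z_t)\le(1-\tfrac32\lambda)h(Z_t)^2+O(p\,h(Z_t)).
\]
It follows that $\E(h(Z_t)^2)=O(n^2e^{-3\lambda t/2}+ne^{-3\lambda t/4})$, which
implies the second claim.
\end{proof}

\begin{lmm}\label{lmm:lower}
For $t\ge0$, we have $\E\bigl(\frac1{K_t+1}\bigr)=O(n^{-1}e^{\lambda t})$.
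Consequently,
\[
    \Prb(X_n(f)\le t)=O(n^{-1}e^{\lambda t})\qquad\text{and}\qquad
    \E(K_t)+1=\Omega(ne^{-\lambda t}).
\]
\end{lmm}
\begin{proof}
Suppose there are $K$ zeros. Masks with $|I|=1$ reduce $K$ only if
$N=\emptyset$, so they contribute at most $\frac\lambda{K+1}$ to the expected
increase of $\frac1{K+1}$. Masks with $|I|\ge2$ contribute at most
\[
    \sum_{2\le j\le K}\binom Kjp^j\Bigl(\frac1{K+1-j}-\frac1{K+1}\Bigr)
    =\frac1{K+1}\sum_{2\le j\le K}\binom K{j-1}p^j\le e^cp^2.
\]
Since $\E\bigl(\frac1{K_0+1}\bigr)\le\frac2{n+1}$, the first claim follows by
iteration. The other two follow from Markov's and Jensen's inequalities.
\end{proof}

The next lemma gives the correct rate of decay, and shows that the surviving
zeros move to the lightest positions.

\begin{lmm}\label{lmm:pos}
For $1\le t\le2L/\lambda$ and $r=0,1,2$,
\[
    \E\Bigl(\sum_{i\in Z_t}(i/n)^r\Bigr)
    =O\bigl(ne^{-\lambda t}(\lambda t)^{-r}\bigr).
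\]
\end{lmm}
\begin{proof}
Fix $0\le k<n$ and let $U(Z):=g(Z\cap(k,n])$. We bound the expected decrease of
$U$ from a state $Z$ with $K$ zeros. Masks with $|I|\ge2$ contribute
$O(p^2K^2)$. By \eqref{single}, masks with $I=\{i\}$ and $i\le k$ contribute
nothing. For $i\in Z$ with $i>k$, the contribution of the masks with $I=\{i\}$
is
\[
    \lambda g_i+\lambda\sum_N(p/q)^{|N|}\bigl(g_i-g(N)\bigr)
    +\lambda\sum_N(p/q)^{|N|}g(N\cap[k]),
\]
where $N$ runs over the nonempty subsets of $[i-1]\setminus Z$ with
$w(N)\le w_i$. The first sum is nonnegative, by Lemma~\ref{lmm:FKG} with
$\mathcal{F}=\{N\ne\emptyset\}$ and by \eqref{nonempty}. The singletons alone
show that the second sum is at least $p(k-K)$. Therefore
\[
    \E(U(Z_{t+1})\mid Z_t)
    \le\Bigl(1-\lambda-\frac{\beta\lambda k}n\Bigr)U(Z_t)+O(p^2K_t^2)
\]
for a constant $0<\beta\le\frac18$ chosen so that $\beta g_n\le c$. We iterate
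this inequality, using Lemma~\ref{lmm:upper} and $1+\beta<\frac54$, and obtain
\[
    \E\bigl(|Z_t\cap(k,n]|\bigr)\le\E(U(Z_t))
    =O\bigl(ne^{-\lambda t}e^{-\beta\lambda tk/n}\bigr).
\]
The case $r=0$ is the case $k=0$. For $r=1$ and $r=2$, sum over $k$ with the
weights $1$ and $2(k+1)$, respectively.
\end{proof}

Finally, we show that the initial stage is almost deterministic.

\begin{lmm}\label{lmm:conc}
There is a constant $0<\delta\le\frac1{20}$ such that the following hold for
$t\le t_0:=\lfloor\delta L/\lambda\rfloor$.
\begin{itemize}
\item[(i)] $\V(K_t)=O(n^{1.1})$ for every $f$, and $\V(g(Z_t))=O(n^{1.1})$ for
\BV.
\item[(ii)] Replacing one weight by another positive number changes $\E(K_t)$
by $O(n^{0.1})$.
\end{itemize}
\end{lmm}
\begin{proof}
Here we may use the original treatment of swaps, since the law of $K_t$ is the
same and \BV\ has no swaps. Run two copies of the algorithm with the same
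masks. Let $D_t$ count the positions where the two strings or the two weight
vectors differ. If the mask avoids these positions, both copies take the same
decision and $D_{t+1}=D_t$. In any case $D_{t+1}\le D_t+|M|$. Hence, given the
past, the expectation of $D_{t+1}^2-D_t^2$ is at most
\[
    pD_t\,\E\bigl(2D_t|M|+|M|^2\bigm|1\in M\bigr)\le BpD_t^2
\]
for a constant $B$, the expectation being over $M$ only. Choose $\delta$ so
that $e^{Bpt_0}\le n^{1/20}$. Then $\E(D_t^2)\le n^{1/20}\E(D_s^2)$ for
$s\le t\le t_0$, and (ii) follows.

For (i) we use the Efron--Stein inequality \cite{S86}: if $F$ is a function of
independent variables and $F^{(j)}$ is its value after resampling the $j$-th
one, then $\V(F)\le\frac12\sum_j\E((F-F^{(j)})^2)$. The variables here are the
$n$ initial bits and the $t=O(nL)$ masks. Resampling one of them creates a
discrepancy with bounded second moment. So each term of the sum is
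$O(n^{1/20})$.
\end{proof}

\section{The limit law, the mean and the variance}\label{sec:LL}

With $t_0$ as in Lemma~\ref{lmm:conc}, define
\begin{equation}\label{kappa}
    \kappa(f):=\frac{e^{\lambda t_0}\,\E(K_{t_0})}n.
\end{equation}
By Lemmas~\ref{lmm:lower} and \ref{lmm:pos}, $\kappa(f)$ lies between two
positive constants.

\begin{thm}\label{thm:LL}
Let $p=\frac cn$ with $c>0$ fixed. Uniformly over all linear functions $f$,
\[
    \sup_{y\in\mathbb{R}}\Bigl|\Prb\bigl(\lambda X_n(f)-\log(\kappa(f)n)\le y\bigr)
    -e^{-e^{-y}}\Bigr|=O\Bigl(\frac{\log\log n}{\log n}\Bigr).
\]
The mean and the variance satisfy
\begin{align*}
    \E(X_n(f))&=\frac{e^c}c\,n\bigl(\log n+\log\kappa(f)+\gamma\bigr)
    +O\Bigl(\frac{n(\log\log n)^2}{\log n}\Bigr),\\
    \V(X_n(f))&=\frac{\pi^2e^{2c}}{6c^2}\,n^2
    +O\Bigl(\frac{n^2(\log\log n)^3}{\log n}\Bigr).
\end{align*}
\end{thm}

The main step is a comparison with the process in which each zero disappears
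independently with probability $\lambda$ per step.

\begin{prop}\label{prop:death}
For integers $t_0\le t\le2L/\lambda$,
\[
    \Prb(X_n(f)\le t)=\E\Bigl(\bigl(1-(1-\lambda)^{t-t_0}\bigr)^{K_{t_0}}\Bigr)
    +O\Bigl(\frac{ne^{-\lambda t}}L\Bigr).
\]
\end{prop}
\begin{proof}
Let $\theta_s:=(1-\lambda)^{t-s}$ and $\Phi_s:=\E((1-\theta_s)^{K_s})$, where
$0^0:=1$. Then $\Phi_t=\Prb(X_n(f)\le t)$, and we must bound
$\Phi_t-\Phi_{t_0}$.

Consider one step from a state $Z_s=Z$ with $K$ zeros. With probability
$\lambda K$, the mask is a single zero, and $K$ drops by one. Call every other
step that changes $K$ \emph{irregular}. By \eqref{single}, an irregular step has
either $|I|\ge2$, or $I=\{i\}$ and $N\subseteq[i-1]$ with $|N|\ge2$. In the
second case $K$ changes by at most $|N|(|N|-1)$. So the expected absolute change
of $K$ due to irregular steps is $O(R(Z))$, where
\[
    R(Z):=p^2K^2+p\sum_{i\in Z}(i/n)^2.
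\]
Write $\theta:=\theta_{s+1}$ and $a:=1-\theta$. Since
$|a^j-a^k|\le\theta|j-k|$, we have
\[
    \E(a^{K_{s+1}}\mid Z_s=Z)=a^K+\lambda\theta Ka^{K-1}+O(\theta R(Z)).
\]
On the other hand, $1-\theta_s=a+\lambda\theta\le1$, so that
\[
    (1-\theta_s)^K=a^K+\lambda\theta Ka^{K-1}+O(\lambda^2\theta^2K^2).
\]
Thus $\Phi_{s+1}-\Phi_s=O(e^{-\lambda(t-s)}\E(R(Z_s)))$. By
Lemmas~\ref{lmm:upper} and \ref{lmm:pos},
\[
    \Phi_t-\Phi_{t_0}=O\Bigl(ne^{-\lambda t}\sum_{s\ge t_0}
    \lambda\bigl(e^{-\lambda s/4}+(\lambda s)^{-2}\bigr)\Bigr)
    =O\Bigl(\frac{ne^{-\lambda t}}L\Bigr).\qedhere
\]
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:LL}.}
Write $\kappa:=\kappa(f)$ and $Y:=\lambda X_n(f)-\log(\kappa n)$, and put
\[
    \Delta(y):=\bigl|\Prb(Y\le y)-e^{-e^{-y}}\bigr|,\qquad y_0:=-\log\log L.
\]
First let $y_0\le y\le L/2$. Then $t:=\lfloor(y+\log(\kappa n))/\lambda\rfloor$
lies in the range of Proposition~\ref{prop:death}. Put
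$\theta:=(1-\lambda)^{t-t_0}$ and $\mu:=\E(K_{t_0})=\Omega(n^{0.95})$. By
\eqref{kappa}, $\theta\mu=e^{-y}(1+O(L/n))$. For every integer $K\ge0$,
\[
    \bigl|(1-\theta)^K-e^{-\theta\mu}\bigr|\le\theta^2K+\theta|K-\mu|.
\]
By Lemma~\ref{lmm:conc}, the right-hand side has expectation
$O(e^{-y}n^{-0.4})$ when $K=K_{t_0}$. Hence
\[
    \Delta(y)=O(e^{-y}/L)\qquad(y_0\le y\le L/2).
\]

At $y=y_0$, both distribution functions are $O(L^{-1}\log L)$. By monotonicity
and Lemma~\ref{lmm:lower},
\[
    \Delta(y)=O\bigl(\min\{L^{-1}\log L,\,e^y\}\bigr)\qquad(y\le y_0).
\]
For $y\ge L/2$, the inequality $\Prb(X_n(f)>t)\le\E(K_t)$ and
Lemma~\ref{lmm:upper} give
\[
    \Delta(y)=O(n^{1/4}e^{-3y/4})=O(e^{-y/4}).
\]

These three estimates prove the limit law. They also show that
\[
    \int_{-\infty}^\infty|y|^{j-1}\Delta(y)\dd y=O\bigl(L^{-1}(\log L)^{j+1}\bigr)
    \qquad(j=1,2).
\]
The first two moments of $Y$ thus agree, within these errors, with those of the
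Gumbel distribution, which has mean $\gamma$ and variance $\pi^2/6$. This
completes the proof. \qed

\section{Analysis of the $(1+1)$-EA for \BV}\label{sec:BV}

For \BV, a nonempty mask is accepted exactly when its largest element is a
zero. We call this the \emph{lexicographic rule}.

\begin{thm}\label{thm:BV}
For every fixed $c>0$,
\[
    \kappa(\BV)=\frac1c\tanh\frac c2+O\Bigl(\frac1{\log n}\Bigr).
\]
\end{thm}

The proof rests on the fact that the drift of $g(Z)$ is a function of $g(Z)$
alone.

\begin{lmm}\label{lmm:exact}
Under the lexicographic rule, the expected decrease of $G:=g(Z)$ in one step is
exactly $\lambda G(q+pG)$.
\end{lmm}
\begin{proof}
For $i\in Z$, the event $\max M=i$ has probability $pq^{n-i}=\lambda g_i$. Given
this event, the lower bits still flip independently. With
$G_i:=g(Z\cap[i-1])$, the expected decrease is then, by \eqref{geom},
\[
    g_i+pG_i-p\bigl(g([i-1])-G_i\bigr)=q+pg_i+2pG_i.
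\]
It remains to note that $\sum_{i\in Z}g_i(g_i+2G_i)=G^2$.
\end{proof}

\paragraph{A logistic recurrence.}
For any $f$, put $u_t:=p\,\E(g(Z_t))$ and $v_t:=1+1/u_t$. Then $u_t=O(1)$, and
$u_t=\Omega(n^{-1/20})$ for $t\le t_0$ by Lemma~\ref{lmm:lower}. Also
$u_0=\frac q2(q^{-n}-1)$, so that
\begin{equation}\label{v0}
    v_0=\coth\frac c2+O(n^{-1}).
\end{equation}
Since $g_i=1+O(i/n)$, Lemma~\ref{lmm:pos} with $r=1$ gives
\begin{equation}\label{kappa-v}
    \kappa(f)=\frac{e^{\lambda t_0}}{c\,(v_{t_0}-1)}+O(L^{-1}).
\end{equation}
Define $\xi_t$ by
\begin{equation}\label{xi}
    u_{t+1}=u_t\bigl(1-\lambda(1+u_t)-\xi_t\bigr).
\end{equation}
Taking reciprocals and using $\frac1{1-x}\ge1+x$, we obtain
\begin{equation}\label{v-rec}
    v_{t+1}\ge v_t\Bigl(1+\lambda+\frac{\xi_t}{1+u_t}\Bigr).
\end{equation}
If $\xi_t=O(n^{-1})$, the two sides differ by $O(v_tn^{-2})$.

\paragraph{Proof of Theorem~\ref{thm:BV}.}
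For \BV\ and $t\le t_0$, Lemmas~\ref{lmm:exact} and \ref{lmm:conc} give
\[
    \xi_t=-\lambda p+\frac{\lambda p^2\,\V(g(Z_t))}{u_t}=O(n^{-1.8}).
\]
Hence $v_{t+1}=v_t(1+\lambda+O(n^{-1.8}))$, and
$v_{t_0}=v_0e^{\lambda t_0}(1+O(n^{-1/2}))$. The theorem follows from
\eqref{v0} and \eqref{kappa-v}. \qed

\section{The hardest linear function}\label{sec:max}

We measure the distance of $f$ from \BV\ by the density of triples in which the
two lighter bits outweigh the heaviest one:
\[
    \tau(f):=n^{-3}\,\#\{i<j<k: w_i+w_j>w_k\}.
\]

\begin{thm}\label{thm:max}
Let $0<c\le1$. There is a constant $\ve>0$ such that, uniformly over all linear
functions $f$,
\[
    \kappa(f)\le e^{-\ve\tau(f)}\,\frac1c\tanh\frac c2
    +O\Bigl(\frac1{\log n}\Bigr).
\]
\end{thm}

\begin{cor}\label{cor:dom}
Let $0<c\le1$. Uniformly over all linear $f$ and all $t\ge0$,
\[
    \Prb(X_n(\OM)>t)\le\Prb(X_n(f)>t)\le\Prb(X_n(\BV)>t)
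    +O\Bigl(\frac{\log\log n}{\log n}\Bigr).
\]
If $\tau(f)$ is bounded away from zero, then
$\E(X_n(f))\le\E(X_n(\BV))-\Omega(n)$.
\end{cor}

\begin{cor}\label{cor:range}
Let $p=\frac1n$, let $c_1$ be as in \eqref{onemax}, and let
\[
    c^*:=e\bigl(\gamma+\log\tanh\tfrac12\bigr)=-0.52930\dots.
\]
The limit points of $(\E(X_n(f_n))-en\log n)/n$, over all sequences of linear
functions $f_n$ on $\{0,1\}^n$, form exactly the interval $[c_1,c^*]$. The
endpoints are attained by \OM\ and \BV.
\end{cor}

\paragraph{Outline of proof.}
We show that the potential $g(Z)$ decreases at least as fast under $f$ as under
the lexicographic rule. We prove this only for states in which no long interval
contains noticeably more zeros than ones, so we first check that the algorithm
stays in such states.

\subsection{Balanced states}

Call $Z$ \emph{balanced} if $|Z\cap Q|\le\frac12|Q|+n^{2/3}$ for every interval
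$Q\subseteq[n]$.

\begin{lmm}\label{lmm:bal}
For every $t$, the function $\pi_t(S):=\Prb(Z_t=S)$ is nonincreasing with
respect to inclusion. Consequently, $Z_t$ is balanced with probability at least
$1-n^2e^{-2n^{1/3}}$.
\end{lmm}
\begin{proof}
We use induction on $t$, the case $t=0$ being trivial. Let $i\notin S$ and
$S':=S\cup\{i\}$. We compare the two ways of being in $S$ or in $S'$ at time
$t+1$: after a rejected step, and after an accepted one.

A mask rejected in $S'$ is also rejected in $S$. Indeed, either it avoids $i$
and the pair $(I,N)$ is the same, or $w(I)-w(N)$ is strictly smaller in $S$. As
$\pi_t(S)\ge\pi_t(S')$, rejected steps contribute at least as much to
$\pi_{t+1}(S)$ as to $\pi_{t+1}(S')$.

For accepted steps, pair each state $T\not\ni i$ with $T':=T\cup\{i\}$. Let
$\alpha_0$, $\alpha_+$ and $\alpha_-$ be the indicators that the moves
$T\to S$, $T'\to S$ and $T\to S'$ are accepted. The move $T'\to S'$ also has
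indicator $\alpha_0$. Comparing the values of $w(I)-w(N)$ shows that
$\alpha_-\le\alpha_0\le\alpha_+$. Up to a common positive factor, the
contribution of the pair to $\pi_{t+1}(S)-\pi_{t+1}(S')$ is
\[
    q\alpha_0\pi_t(T)+p\alpha_+\pi_t(T')-q\alpha_0\pi_t(T')-p\alpha_-\pi_t(T)
    \ge\alpha_0(q-p)\bigl(\pi_t(T)-\pi_t(T')\bigr)\ge0.
\]
This completes the induction.

It follows that each position belongs to $Z_t$ with conditional probability at
most $\frac12$, given all the others. So $Z_t$ can be coupled to lie inside a
uniformly random subset of $[n]$. Hoeffding's inequality and a union bound over
the intervals give the second claim.
\end{proof}

The next lemma contains the two numerical facts that we need about balanced
states.

\begin{lmm}\label{lmm:num}
Let $c\le1$. There is a constant $\ve_0>0$ such that the following hold for
every balanced $Z$, with $A:=[n]\setminus Z$.
\begin{itemize}
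\item[(i)] If $N$ is a $p$-random subset of $A\cap[i-1]$, and this set has at
least two elements, then
\[
    \E\bigl(g(N)\bigm||N|\ge2\bigr)\ge g_i+p\,g(Z\cap[i-1])+\ve_0.
\]
\item[(ii)] If $A\cap(b,n]$ is nonempty, then the average of $g_j$ over this set
is at most $g_b+1$.
\end{itemize}
\end{lmm}
\begin{proof}
Suppose that (i) fails along a sequence with $n\to\infty$ and $\ve_0\to0$, or
that (ii) fails along a sequence with $n\to\infty$. Pass to a subsequence along
which the measures with mass $p$ at each point $pj$, $j\in A$, converge weakly.
Since $Z$ is balanced, the limit has a density $\rho$ on $[0,c]$ with
$\frac12\le\rho\le1$. We may also assume that $pi$, respectively $pb$, converges
to some $x$.

In (i), put $A_i:=A\cap[i-1]$. By \eqref{geom},
\[
    g_i+p\,g(Z\cap[i-1])\le2g_i-1-p\,g(A_i).
\]
If $x\le0.4$, we have a contradiction, because the conditional mean is at least
$2$ and $2e^{0.4}-1<2$. Let $x>0.4$, and put $m:=\int_0^x\rho(s)\dd s$ and
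$\Gamma:=\int_0^x\rho(s)e^s\dd s$. Then $p\,g(A_i)\to\Gamma$ and
\[
    \E\bigl(g(N)\bigm||N|\ge2\bigr)
    =\frac{p\,g(A_i)\,(1-q^{|A_i|-1})}{\Prb(|N|\ge2)}
    \to\Gamma\,\frac{e^m-1}{e^m-1-m}.
\]
The failure of (i) now contradicts \eqref{ineq1} in the Appendix.

If (ii) fails, then $g_n>g_b+1$. In the limit, $e^x+1\le e^c$ and
$\int_x^c\rho(s)(e^x+1-e^s)\dd s\le0$. This contradicts \eqref{ineq2} in the
Appendix.
\end{proof}

\subsection{Comparison with the lexicographic rule}

For a state $Z$, let $\omega(Z)$ be the probability that $\max M\in Z$ and
$w(N)>w(I)$.

\begin{prop}\label{prop:comp}
Let $c\le1$, let $Z$ be balanced, and put $G:=g(Z)$. For every linear $f$, the
expected decrease of $G$ in one step from $Z$ is at least
\[
    \lambda G(q+pG)+\ve_0\,\omega(Z).
\]
\end{prop}
\begin{proof}
An accepted mask decreases $G$ by $g(I)-g(N)$. Our rule and the lexicographic
rule disagree on two events:
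\begin{align*}
    \mathcal{E}_1&:\quad\max M\in Z\text{ and }w(N)>w(I);\\
    \mathcal{E}_2&:\quad\max M\notin Z,\ w(N)\le w(I),\text{ and $M$ is not a swap}.
\end{align*}
(The empty mask plays no role.) Our rule rejects on $\mathcal{E}_1$ and accepts
on $\mathcal{E}_2$. By Lemma~\ref{lmm:exact}, it suffices to prove that
\begin{equation}\label{two}
    \E\bigl(g(N)-g(I);\,\mathcal{E}_1\bigr)\ge\ve_0\,\Prb(\mathcal{E}_1)
    \qquad\text{and}\qquad
    \E\bigl(g(I)-g(N);\,\mathcal{E}_2\bigr)\ge0.
\end{equation}
Write $A:=[n]\setminus Z$.

\medskip\noindent\emph{The event $\mathcal{E}_1$.}
Condition on $\max M=i\in Z$. Then $J:=I\setminus\{i\}$ and $N$ are independent
$p$-random subsets of $Z\cap[i-1]$ and $A\cap[i-1]$. The event $\mathcal{E}_1$
becomes $w(N)>w_i+w(J)$, and we may assume that it has positive probability.

For fixed $J$, this event is an up-set of sets $N$, contained in
$\{|N|\ge2\}$. So Lemma~\ref{lmm:FKG} gives
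\[
    \E(g(N)\mid\mathcal{E}_1)\ge\E\bigl(g(N)\bigm||N|\ge2\bigr).
\]
For fixed $N$, it is a down-set of sets $J$. So the same lemma gives
\[
    \E(g(J)\mid\mathcal{E}_1)\le\E(g(J))=p\,g(Z\cap[i-1]).
\]
The first inequality in \eqref{two} now follows from Lemma~\ref{lmm:num}(i).

\medskip\noindent\emph{The event $\mathcal{E}_2$.}
Condition on $I$, which must be nonempty, and let $b:=\max I$. Then $N$ is a
$p$-random subset of $A$, and
$\mathcal{E}_2=\{N\in\mathcal{D},\ s_{b+1}(N)\ge1\}$, where
\[
    \mathcal{D}:=\{N\subseteq A: w(N)\le w(I),\ I\cup N\text{ is not a swap}\}.
\]
The family $\mathcal{D}$ is a down-set. Indeed, let $N'\preceq N\in\mathcal{D}$.
If $w(N')<w(N)$, then clearly $N'\in\mathcal{D}$. If $w(N')=w(N)$, then
$s_j(N')=s_j(N)$ whenever $w_j>w_{j-1}$. So $N'$ and $N$ have equally many
elements in each class, and again $N'\in\mathcal{D}$.

We must show that $\E(g(N)\mid\mathcal{E}_2)\le g(I)$ whenever $\mathcal{E}_2$
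is possible. By \eqref{single}, it is impossible when $|I|=1$.

Let $|I|\ge3$. Apply Lemma~\ref{lmm:FKG} with
$\mathcal{F}=\{s_{b+1}(N)\ge1\}$, and then \eqref{geom} and \eqref{nonempty}.
Since $g_n\le e<3$ for $c\le1$, we get
\[
    \E(g(N)\mid\mathcal{E}_2)\le(g_b-1)+g_n<g_b+2\le g(I).
\]

Finally, let $I=\{a,b\}$ with $a<b$. On $\mathcal{E}_2$, the set $N$ contains an
element larger than $b$. If it contained a second element larger than $a$, then
$w(N)\le w(I)$ would force the mask to be a swap. Thus $\mathcal{E}_2$ is the
intersection of $\mathcal{D}$ with
\[
    \mathcal{F}:=\{s_{a+1}(N)=s_{b+1}(N)=1\}.
\]
Given $\mathcal{F}$, the set $N$ consists of a uniformly chosen element of
$A\cap(b,n]$ and a $p$-random subset of $A\cap[a-1]$. By Lemma~\ref{lmm:FKG},
Lemma~\ref{lmm:num}(ii) and \eqref{geom},
\[
    \E(g(N)\mid\mathcal{E}_2)\le(g_b+1)+(g_a-1)=g(I).
\]
This proves \eqref{two}.
\end{proof}

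\subsection{Proofs of Theorem~\ref{thm:max} and its corollaries}

\paragraph{Proof of Theorem~\ref{thm:max}.}
Consider a triple $i<j<k$ counted by $\tau(f)$. With probability at least
$\frac18q^{3t}$, we have $k\in Z_t$ and $i,j\notin Z_t$, since it suffices that
the three bits start in this way and do not flip. The mask $\{i,j,k\}$ then
contributes $p^3q^{n-3}$ to $\omega(Z_t)$. Hence
$\E(\omega(Z_t))=\Omega(\tau(f))$ for $t<n$.

We average Proposition~\ref{prop:comp} over $Z_t$. By Lemma~\ref{lmm:bal}, the
unbalanced states cause an error $O(n^{-4})$. Since
$p^2\,\E(g(Z_t)^2)\ge u_t^2$, we obtain
\[
    u_{t+1}\le u_t-\lambda u_t(q+u_t)-\ve_0\,p\,\E(\omega(Z_t))+O(n^{-4}).
\]
In the notation of \eqref{xi}, this gives $\xi_t\ge-O(n^{-2})$ for $t\le t_0$,
and $\xi_t\ge\Omega(\tau(f)/n)-O(n^{-2})$ for $t<n$. As $t_0\ge n$, iterating
\eqref{v-rec} yields
\[
    v_{t_0}\ge v_0\,e^{\lambda t_0+\ve\tau(f)}\bigl(1-O(n^{-1/2})\bigr)
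\]
for some constant $\ve>0$. The theorem follows from \eqref{v0} and
\eqref{kappa-v}. \qed

\paragraph{Proof of Corollary~\ref{cor:dom}.}
The first inequality is \eqref{easiest}. By Theorems~\ref{thm:BV} and
\ref{thm:max},
\[
    \log\kappa(f)\le\log\kappa(\BV)-\ve\tau(f)+O(L^{-1}).
\]
The other claims follow from Theorem~\ref{thm:LL}, because the Gumbel
distribution function is increasing and Lipschitz continuous. \qed

\paragraph{Proof of Corollary~\ref{cor:range}.}
By \eqref{onemax} and \eqref{easiest}, the smallest limit point is $c_1$. By
Theorems~\ref{thm:LL}--\ref{thm:max}, the largest is $c^*$. Now transform \OM\
into \BV\ by changing one weight at a time. By Lemma~\ref{lmm:conc}(ii) and
\eqref{kappa}, each change moves $\kappa$ by $O(n^{\delta-0.9})=o(1)$. By
Theorem~\ref{thm:LL}, every intermediate value is therefore a limit. \qed

\section*{Appendix. Two elementary inequalities}

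\begin{lmm}
Let $c\le1$, and let $\rho:[0,c]\to[\frac12,1]$ be measurable. If
$0.4\le x\le c$, then, with $m:=\int_0^x\rho(s)\dd s$ and
$\Gamma:=\int_0^x\rho(s)e^s\dd s$,
\begin{equation}\label{ineq1}
    \Gamma\Bigl(1+\frac{e^m-1}{e^m-1-m}\Bigr)>2e^x-1.
\end{equation}
If $x\ge0$ and $e^x+1\le e^c$, then
\begin{equation}\label{ineq2}
    \int_x^c\rho(s)(e^x+1-e^s)\dd s>0.
\end{equation}
\end{lmm}
\begin{proof}
Write $m=\frac12(x+y)$ with $0\le y\le x$. The function $\rho-\frac12$ takes
values in $[0,\frac12]$ and has integral $\frac y2$ over $[0,x]$. So $\Gamma$ is
smallest when this mass lies on $[0,y]$, which gives
$\Gamma\ge\frac12(e^x+e^y-2)$. A comparison of Taylor coefficients shows that
$(2-\frac23m)(e^m-1-m)\le m^2$. Equivalently, the factor in parentheses in
\eqref{ineq1} is at least $\frac2m+\frac43$.

After multiplying by $x+y$, it thus suffices to prove that
\[
    P:=2(e^x+e^y-2)+(x+y)\bigl(\tfrac23e^y-\tfrac43e^x-\tfrac13\bigr)>0.
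\]
Using $e^y\ge1+y+\frac12y^2$ in the first term and $e^y\ge1+y$ in the second,
we find that $P\ge P_0(x)+P_1(x)y+\frac53y^2$, where
\[
    P_0(x):=2(e^x-1)+\tfrac13x-\tfrac43xe^x,\qquad
    P_1(x):=\tfrac73+\tfrac23x-\tfrac43e^x.
\]
The function $P_0$ is concave, since $P_0''(x)=-\frac23(1+2x)e^x$. Also
$P_0(0.4)>0.32$ and $P_0(1)=\frac13(2e-5)>0.14$. The function $P_1$ is
decreasing, with $P_1(1)>-\frac58$. Hence
\[
    P>0.14-\tfrac3{20}\bigl(\tfrac58\bigr)^2>0.08,
\]
which proves \eqref{ineq1}.

For \eqref{ineq2}, put $z:=e^x\in[1,e-1]$. The integrand is nonnegative up to
$s=\log(z+1)$. Since $\log(1+\frac1z)\ge\frac2{2z+1}$, this part of the integral
is at least
\[
    \tfrac12\Bigl((z+1)\log\Bigl(1+\frac1z\Bigr)-1\Bigr)
    \ge\frac1{2(2z+1)}\ge\frac1{2(2e-1)}>0.112.
\]
The remaining part is at least
\[
    -\int_{\log2}^1(e^s-2)\dd s=4-e-2\log2>-0.105.\qedhere
\]
\end{proof}

\end{document}
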